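\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,fullpage,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defe}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\nc}{\newcommand}
\nc{\on}{\operatorname}
\nc{\bR}{\mathbb R}\nc{\bC}{\mathbb C}\nc{\bZ}{\mathbb Z}
\nc{\fa}{\mathfrak a}\nc{\fb}{\mathfrak b}\nc{\fe}{\mathfrak e}
\nc{\ff}{\mathfrak f}\nc{\fg}{\mathfrak g}\nc{\fh}{\mathfrak h}
\nc{\fj}{\mathfrak j}\nc{\fk}{\mathfrak k}\nc{\fl}{\mathfrak l}
\nc{\fm}{\mathfrak m}\nc{\fn}{\mathfrak n}\nc{\fp}{\mathfrak p}
\nc{\fq}{\mathfrak q}\nc{\ft}{\mathfrak t}\nc{\fu}{\mathfrak u}
\nc{\so}{\mathfrak{so}}\nc{\Sl}{\mathfrak{sl}}\nc{\fsp}{\mathfrak{sp}}
\nc{\Ad}{\on{Ad}}\nc{\ad}{\on{ad}}\nc{\Ind}{\on{Ind}}\nc{\Int}{\on{Int}}
\nc{\supp}{\on{supp}}\nc{\Alt}{\on{Alt}}\nc{\ch}{\on{ch}}
\nc{\eps}{\varepsilon}
\nc{\ip}[2]{\langle #1,#2\rangle}

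\begin{document}

\title{Symmetric spaces, small $K$-types and isolated discrete series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the discrete series of a reductive symmetric space of a linear
group are exactly the isolated points of the support of the Plancherel measure.
This answers, for all linear groups, a question of Afgoustidis, Hochs, Nishikawa
and Song, who treated the well-tempered spaces. For exceptional spaces the
infinitesimal character need not separate the discrete spectrum from the
continuous spectrum, and we separate them by means of small $K$-types and tensor
products. As a consequence, the discrete series split off from the
$C^*$-algebra of the space.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $G$ be a real reductive group in Harish-Chandra's class, let $\sigma$ be an
involution of $G$, and let $H$ be an open subgroup of $G^\sigma$. Set $X=G/H$.
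We write $\supp(X)\subset\widehat G$ for the support of the Plancherel measure
of $L^2(X)$, with the Fell topology. By the Plancherel theorem of Delorme
\cite{D} and van den Ban--Schlichtkrull \cite{BS1,BS2}, the set $\supp(X)$ is
the closure of the set of irreducible constituents of the representations
\begin{equation}\label{series}
\pi_{P,\xi,\nu}=\Ind_P^G(\xi\otimes e^\nu\otimes 1);
\end{equation}
see \cite[Section 2]{AHNS} for this formulation. Here $P=MAN$ is a cuspidal
$\sigma$-parabolic subgroup, $\xi$ is a discrete series of $M/(M\cap H)$, and
$\nu$ is an imaginary linear form on the $(-1)$-eigenspace $\fa_\fq$ of $\sigma$
in the Lie algebra of $A$. The terms with $\fa_\fq=0$ are the discrete series of
$X$, that is, the irreducible subrepresentations of $L^2(X)$.

When $X$ is a group, it is classical that the discrete series are the isolated
points of the tempered dual. Afgoustidis, Hochs, Nishikawa and Song \cite{AHNS}
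extend this to the \emph{well-tempered} spaces, those whose Cartan subspaces
have abelian centralizer. In \cite[Section 1.5]{AHNS} they raise the question
whether it holds for an arbitrary symmetric space. They point out the obstacle:
in general a discrete series of $X$ can have singular infinitesimal character.

We answer the question under the following hypothesis, which holds for every
linear group and for every covering of a classical group:
\begin{itemize}
\item[(L)] each connected normal subgroup of $G$ whose Lie algebra is a real
form of $\fe_6$, $\fe_7$ or $\fe_8$ is linear.
\end{itemize}

\begin{thm}\label{main}
Assume {\rm(L)}. For $\pi\in\supp(X)$ the following are equivalent:
\begin{enumerate}
\item $\pi$ is a discrete series of $X$,
\item $\pi$ is an isolated point of $\supp(X)$,
\item $\pi$ is not a constituent of any $\pi_{P,\xi,\nu}$ with $\fa_\fq\neq0$.
\end{enumerate}
\end{thm}

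We impose (L) because, on certain exceptional factors, we use the description
of the discrete series in \cite{OM}, which is written for linear groups.
Nonlinear coverings of these factors are not treated here.

Let $C^*_X(G)$ be the image of $C^*(G)$ in the bounded operators on $L^2(X)$.
From Theorem \ref{main} we deduce:

\begin{thm}\label{Cstar}
Assume {\rm(L)}. There is a decomposition of $C^*$-algebras
\[
C^*_X(G)\cong\Big(\bigoplus_\pi\mathcal K(\mathcal H_\pi)\Big)\oplus
C^*_{X,\mathrm{cont}}(G),
\]
where $(\pi,\mathcal H_\pi)$ ranges over the discrete series of $X$,
$\mathcal K$ denotes the compact operators, and the spectrum of the last summand
has no isolated point. In particular, the discrete series form a basis of a
direct summand of $K_0(C^*_X(G))$.
\end{thm}

Both theorems are proved in Section \ref{isolated}. The substance is the
implication $(1)\Rightarrow(3)$. The complex symmetric pair $(\fg,\fh)$ of $X$
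is the sum of an abelian pair and of irreducible pairs, which we call its
factors. We call a factor \emph{exceptional} if it is one of
\begin{equation}\label{four}
(\fe_6,\so_{10}\oplus\bC),\qquad(\fe_6,\ff_4),\qquad
(\fe_7,\fe_6\oplus\bC),\qquad(\fe_8,\fe_7\oplus\Sl_2).
\end{equation}
For the other factors, a theorem of Helgason \cite{H} shows that the
infinitesimal character remembers the relative parameter. This is how Bien
\cite{B} proved multiplicity one for the discrete series of such spaces, and it
gives $(1)\Rightarrow(3)$ for them at once.

For exceptional factors, a regular relative parameter and a singular one can
have the same infinitesimal character; see Section \ref{example}. We then use
two further tests. The first is a lower bound on the $K$-types of
$\pi_{P,\xi,\nu}$, in the manner of Vogan's theory of minimal $K$-types
\cite{V1}. The second is a lower bound on the infinitesimal characters in its
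tensor products with finite dimensional modules, a kind of estimate used in
\cite{V2}. The key step is Theorem \ref{small}. It says that a discrete series
of an exceptional space contains either Flensted-Jensen's $K$-type \cite{F} or
the translate of that weight by one simple root.

In Section \ref{general} we show that, in the absence of exceptional factors,
series \eqref{series} with different values of $\dim\fa_\fq$ lie in different
connected components of $\supp(X)$.

\section{Infinitesimal characters}\label{infchar}

Gothic letters denote complexified Lie algebras, and the real forms carry a
subscript $\bR$. We fix a Cartan involution $\theta$ commuting with $\sigma$ and
set $K=G^\theta$. The eigenspace decompositions for $\theta$ and $\sigma$ are
$\fg=\fk\oplus\fp=\fh\oplus\fq$. We identify $\fg$ with its dual by a form
$\ip{\ }{\ }$ which is invariant under $G$, $\theta$ and $\sigma$ and is
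positive definite on $i\fk_\bR\oplus\fp_\bR$. On the ideals of type $E$ we
normalize it so that the roots have square length $2$. Let $H_\bC\subset\Int(\fg)$
be the connected subgroup with Lie algebra $\ad\fh$.

Let $\fb\subset\fq$ be a $\theta$-stable Cartan subspace defined over $\bR$. An
element of $\fb$ is called \emph{real} if it lies in $i\fk_\bR\oplus\fp_\bR$.
Let $\Sigma$ be the system of roots of $\fb$ in $\fg$, with root spaces
$\fg_\alpha$ and Weyl group $W$. An element of $\fb$ is \emph{regular} if no
root in $\Sigma$ vanishes on it, and \emph{singular} otherwise. Any two Cartan
subspaces are conjugate under $H_\bC$, such a conjugation preserves real
elements, and the normalizer of $\fb$ in $H_\bC$ induces the group $W$.

The centralizer of $\fb$ is $\fl=\fb\oplus(\fl\cap\fh)$. Choose a Cartan
subalgebra $\fj=\fb\oplus(\fj\cap\fh)$ of $\fl$ and a positive system for $\fl$,
with half sum $\rho_\fl\in\fj\cap\fh$. For $\Lambda\in\fb$ we write
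$\chi_\Lambda$ for the infinitesimal character of $\fg$ with parameter
$\Lambda+\rho_\fl$. It depends only on the orbit $W\Lambda$.

\begin{lem}\label{Helgason}
If $(\fg,\fh)$ has no exceptional factor, then $\chi_\Lambda=\chi_{\Lambda'}$
implies $\Lambda'\in W\Lambda$.
\end{lem}
\begin{proof}
The statement depends only on the complex pair, so we may take $X$ Riemannian.
By \cite{H}, the center of $U(\fg)$ then maps onto the algebra of invariant
differential operators on $X$. Equivalently, every $W$-invariant polynomial on
$\fb$ has the form $\Lambda\mapsto\chi_\Lambda(z)$ with $z$ central.
\end{proof}

We shall use the following estimate several times. Let $\lambda\in\fb$ be real,
and let $\omega\in\fj$ be an integral weight which is dominant for $\fl$, with
component $\omega_\fb$ in $\fb$. Since $\ip{\rho_\fl}{\omega}\geq0$, we have
\begin{equation}\label{norm}
|\lambda+\rho_\fl+\omega|^2\geq|\lambda+\omega_\fb|^2+|\rho_\fl|^2 .
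\end{equation}

\section{Discrete series parameters}\label{parameters}

A Cartan subspace is \emph{compact} if it lies in $\fk\cap\fq$. If there is one,
then every maximal abelian subspace of $\fk_\bR\cap\fq_\bR$ gives one, and they
are all conjugate under $K\cap H$. We recall the following from \cite{F,OM}; see
\cite{BS1} for groups in Harish-Chandra's class.

\begin{thm}\label{OM}
The space $X$ has discrete series if and only if it has a compact Cartan
subspace $\ft$. Each discrete series has infinitesimal character $\chi_\lambda$
for some real regular $\lambda\in\ft$. Only finitely many discrete series
contain a given $K$-type.
\end{thm}

For $x\in i\fk_\bR$, let $2D_G(x)$ be the sum of the positive eigenvalues of
$\ad x$ on $\fp$, minus the sum of its positive eigenvalues on $\fk$. The
function $D=D_G$ is $\Ad(K)$-invariant.

For the rest of this section $G$ is connected and linear with compact center,
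$H$ is connected, and $\fb=\ft$ is a compact Cartan subspace. For
$\alpha\in\Sigma$ set
\[
m_\alpha^+=\dim(\fg_\alpha\cap\fk),\quad m_\alpha^-=\dim(\fg_\alpha\cap\fp),\quad
m_\alpha=m^+_\alpha+m^-_\alpha,\quad
n_\alpha(x)=\frac{\ip x\alpha}{\ip\alpha\alpha}.
\]
The roots with $m_\alpha^+>0$ form the root system $\Sigma_K$ of $\ft$ in $\fk$.
A real regular $\lambda\in\ft$ determines positive systems $\Sigma^+$ and
$\Sigma_K^+$. We set
\[
\fu=\bigoplus_{\alpha>0}\fg_\alpha,\quad
\rho_c=\tfrac12\sum_{\alpha>0}m^+_\alpha\alpha,\quad
\rho_n=\tfrac12\sum_{\alpha>0}m^-_\alpha\alpha,\quad
\rho=\rho_c+\rho_n,\quad
\mu_\lambda=\lambda+\rho_n-\rho_c .
\]
For real $x\in\ft$ we have
$D(x)=\frac12\sum_{\alpha>0}(m_\alpha^--m_\alpha^+)|\ip\alpha x|$. Hence
\begin{equation}\label{D}
D(x)\geq\ip{\rho_n-\rho_c}{x}\quad\text{if $x$ is $\Sigma_K^+$-dominant,}
\end{equation}
with equality if $x$ is $\Sigma^+$-dominant.

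Extend $\ft$ to a Cartan subalgebra of $\fk$, and choose a positive system
compatible with $\Sigma_K^+$. Let $\rho_\fk$ be its half sum and $W_\fk$ its
Weyl group, and put $\Alt=\sum_{w\in W_\fk}\on{sgn}(w)w$. We label $K$-types by
their highest weights.

\begin{defe}
A parameter is a real regular element $\lambda\in\ft$ such that $\mu_\lambda$ is
a weight of the maximal torus of $K$ and $n_\alpha(\mu_\lambda)\in\bZ$ for all
$\alpha\in\Sigma_K$.
\end{defe}

Let $\mathcal L_j$ be the cohomological induction functors for the
$\theta$-stable parabolic subalgebra $\fl\oplus\fu$, normalized as in \cite{KV},
and let $S=\dim(\fu\cap\fk)$. For a parameter $\lambda$ we set
\[
A(\lambda)=\mathcal L_S(\bC_{\lambda-\rho}).
\]
The character $\bC_{\lambda-\rho}$ of $\fl$ is in the fair range, so
$\mathcal L_j(\bC_{\lambda-\rho})=0$ for $j\neq S$ by \cite{V2}. We recall the
following properties from \cite[Chapters V and VII]{KV}.
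\begin{itemize}
\item[(i)] $A(\lambda)$ has infinitesimal character $\chi_\lambda$.
\item[(ii)] Each $K$-type of $A(\lambda)$ is the sum of $\mu_\lambda$ and of
weights of $\fu\cap\fp$.
\item[(iii)] The multiplicity of a $K$-type $\delta$ in $A(\lambda)$ is the
coefficient of $e^{\delta+\rho_\fk}$ in
\begin{equation}\label{Blattner}
\sum_{n\geq0}\Alt\big(e^{\mu_\lambda+\rho_\fk}\ch\on{Sym}^n(\fu\cap\fp)\big).
\end{equation}
Equivalently, it is
$\sum_{w\in W_\fk}\on{sgn}(w)\,
\mathcal P\big(w(\delta+\rho_\fk)-\mu_\lambda-\rho_\fk\big)$,
where $\mathcal P$ is the partition function of the weights of $\fu\cap\fp$.
\item[(iv)] Let $F$ be a finite dimensional representation of $\Int(\fg)$. In
the Grothendieck group,
\[
[A(\lambda)\otimes F]=\sum_E\sum_j(-1)^j
[\mathcal L_{S-j}(\bC_{\lambda-\rho}\otimes E)],
\]
where $E$ ranges over the irreducible $\fl$-constituents of $F$. If $E$ has
highest weight $\omega$, then its terms have infinitesimal character
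$\lambda+\rho_\fl+\omega$.
\end{itemize}

\begin{thm}[\cite{OM,V3}]\label{classification}
The Harish-Chandra module of each discrete series of $X$ is isomorphic to
$A(\lambda)$ for some parameter $\lambda$.
\end{thm}

Here \cite{OM} gives the exhaustion, with $\mu_\lambda$ in the lattice spanned
by the $(K\cap H)$-spherical $K$-types, and \cite{V3} gives the irreducibility
of the modules $A(\lambda)$ that occur. By the Cartan--Helgason theorem, these
$\lambda$ are parameters in our sense.

From (ii) and the case of equality in \eqref{D}, we obtain:

\begin{lem}\label{lower}
On each $K$-type of $A(\lambda)$, the element $\lambda\in i\fk_\bR$ has an
eigenvalue which is at least $|\lambda|^2+D(\lambda)$.
\end{lem}

\section{Principal series}\label{principal}

We return to a general group $G$. In \eqref{series}, the parabolic subgroup $P$
is $\sigma\theta$-stable, $\fm\oplus\fa$ is the centralizer of $\fa_\fq$, and
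$M/(M\cap H)$ has a compact Cartan subspace $\ft'$. Thus
$\fb'=\ft'\oplus\fa_\fq$ is a Cartan subspace of $\fq$. If $\lambda'\in\ft'$ is
attached to $\xi$ by Theorem \ref{OM}, then $\pi_{P,\xi,\nu}$ has infinitesimal
character $\chi_{\lambda'+\nu}$.

\begin{lem}\label{limit}
Let $\pi_j\to\pi$ in $\widehat G$, where $\pi_j$ is a constituent of
$\pi_{P_j,\xi_j,\nu_j}$. After conjugating the data by $K\cap H$ and passing to
a subsequence, $(P_j,\xi_j)=(P,\xi)$ is constant, $\nu_j$ has a limit $\nu$, and
$\pi$ is a constituent of $\pi_{P,\xi,\nu}$.
\end{lem}
\begin{proof}
This is a variant of the closedness statement in \cite[Section 2]{AHNS}. There
are finitely many $P$ up to conjugation by $K\cap H$, so we may assume $P_j=P$.
A fixed $K$-type of $\pi$ occurs in $\pi_j$ for large $j$. By Frobenius
reciprocity and Theorem \ref{OM}, we may assume $\xi_j=\xi$. The infinitesimal
character is continuous on $\widehat G$ by \cite{BD}. So the $\nu_j$ are
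bounded, and we may assume $\nu_j\to\nu$.

For $f\in C^*(G)$ the operator $\pi_{P,\xi,\nu}(f)$ is norm continuous in $\nu$
in the compact picture. Therefore $\|\pi(f)\|\leq\|\pi_{P,\xi,\nu}(f)\|$. Since
$\pi_{P,\xi,\nu}$ has finite length and the points of $\widehat G$ are closed,
$\pi$ is one of its constituents.
\end{proof}

The next definition collects the three tests mentioned in the introduction.

\begin{defe}\label{compatible}
Let $G$ be connected, linear and semisimple, with a compact Cartan subspace
$\ft$. A real element $\lambda'\in\ft$ is compatible with a Harish-Chandra
module $V$ if the following hold.
\begin{itemize}
\item[(a)] $V$ has infinitesimal character $\chi_{\lambda'}$.
\item[(b)] For each $K$-type $\delta$ of $V$, some $x\in W\lambda'$ has an
eigenvalue on $\delta$ which is at least $|x|^2+D(x)$.
\item[(c)] Let $F$ be a finite dimensional representation of $\Int(\fg)$, and
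let $\gamma\in\fj$ be the infinitesimal character of a composition factor of
$V\otimes F$. Then $|\gamma|^2\geq|\lambda'+\omega|^2+|\rho_\fl|^2$ for some
weight $\omega$ of $\ft$ in $F$.
\end{itemize}
\end{defe}

These conditions depend only on the orbit $W\lambda'$.

\begin{lem}\label{reduction}
Assume {\rm(L)}. Suppose that a discrete series $\pi$ of $X$ is a constituent of
$\pi_{P,\xi,\nu}$ with $\fa_\fq\neq0$. Then there is a symmetric space
$G_1/H_1$, with $G_1$ connected and linear and $(\fg_1,\fh_1)$ exceptional,
which has a parameter $\lambda_1$ with $A(\lambda_1)\neq0$ and a singular
element $\lambda_1'$ compatible with $A(\lambda_1)$.
\end{lem}
\begin{proof}
Let $\ft$ be a compact Cartan subspace. Conjugating $P$ by $K\cap H$, we may
assume $\ft'\subset\ft$. Both $\ft$ and $\fb'$ are Cartan subspaces for the
centralizer of $\ft'$. Hence some element of $H_\bC$ fixes $\ft'$ pointwise and
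carries $\fb'$ to $\ft$. We use it to transport weights from $\fb'$ to $\ft$.

The central part of $\fq$ lies in $\ft$, so $\fa_\fq\subset[\fg,\fg]$. The
infinitesimal character of $\pi$ is real, so $\nu=0$. Choose a minimal
$\sigma$-stable ideal $\fg_{1,\bR}$ of $[\fg_\bR,\fg_\bR]$ with
$\fg_1\cap\fa_\fq\neq0$. A subscript $1$ will denote intersections with, or
components in, this ideal. Every element of $\ft_1'$ centralizes
$\fa_{\fq,1}\not\subset\ft_1$, so it is a singular element of $\ft_1$. By
Theorem \ref{OM} we have $\chi_{\lambda_1}=\chi_{\lambda_1'}$ with
$\lambda_1\in\ft_1$ regular and $\lambda'_1\in\ft'_1$. So $(\fg_1,\fh_1)$ has an
exceptional factor, by Lemma \ref{Helgason}. The pair is itself exceptional,
unless $\fg_{1,\bR}$ is a complex Lie algebra on which $\sigma$ is complex
linear. The latter case does not occur, as it admits no compact Cartan subspace.

Let $G_1$, $H_1$, $K_1$, $M_1$ be the connected subgroups corresponding to
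$\fg_1$, $\fh_1$, $\fk_1$, $\fm_1$. By (L) they are linear. Restrict functions
on $X$ to an orbit of the identity component of $G$, and pass to a finite
covering which is a product with factor $G_1/H_1$. By Theorem
\ref{classification}, we see that the Harish-Chandra module of $\pi$, as a
$(\fg_1,K_1)$-module, is a direct sum of $K$-conjugates of a module
$A(\lambda_1)\neq0$. In the same way $\xi$, as an $(\fm_1,K\cap M_1)$-module, is
a direct sum of $(K\cap M)$-conjugates of a module $A^{M_1}(\lambda_1')$ with
$\lambda_1'\in\ft'_1$. We take these as our choices of $\lambda_1$ and
$\lambda'_1$. Then $\lambda_1'$ is singular and (a) holds.

We prove (b). Let $\delta$ be a $K_1$-type of $A(\lambda_1)$, contained in a
$K$-type $\tilde\delta$ of $\pi$. By Frobenius reciprocity, $\tilde\delta$
contains a $(K\cap M)$-type of $\xi$, and hence a $(K\cap M_1)$-type of
$A^{M_1}(\lambda'_1)$. As $(\fk\cap\fm_1)$-modules we have
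\[
\fk_1/(\fk\cap\fm_1)\cong\fn_1\cong\fp_1/((\fp\cap\fm_1)\oplus\fa_1),
\]
and $\fa_1$ is trivial. Thus $D_{M_1}(\lambda'_1)=D_{G_1}(\lambda_1')$. By Lemma
\ref{lower}, $\lambda_1'$ has an eigenvalue at least
$|\lambda'_1|^2+D_{G_1}(\lambda'_1)$ on $\tilde\delta$. The $K_1$-types in
$\tilde\delta$ are all conjugate under $K$. So $\Ad(k)\lambda_1'$ has such an
eigenvalue on $\delta$, for some $k\in K$.

Now $\Ad(k)$ acts on $\fg_1$ by an element of $\Int(\fg_1)$ which preserves the
real form and commutes with $\theta$. The group of such elements is $\Ad(K_1)$,
except for $\fe_{7(7)}$ and $\fe_{7(-25)}$. In those cases it has a second
component, which contains an element acting by $-1$ on a Cartan subalgebra of
$\fk_1$; moreover $-1\in W$, as $\Sigma$ is of type $C_3$. Hence
$\Ad(k)\lambda'_1$ is $K_1$-conjugate to an element of $W\lambda_1'$. This
proves (b).

We prove (c). Regard $F$ as a representation of $G$. Then
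$\pi_{P,\xi,0}\otimes F$ is filtered by representations
$\Ind_P^G(\xi\otimes F')$, where the $F'$ are subquotients of $F$ on which $N$
acts trivially. By (iv) for $M_1$, the infinitesimal characters of $\fg_1$ that
occur have the form $\lambda_1'+\rho_{\fl'}+\omega$. Here $\fl'$ is the
centralizer of $\fb_1'$ in $\fg_1$, and $\omega$ is an $\fl'$-dominant weight of
$F$. We conclude by \eqref{norm}.
\end{proof}

\section{Small $K$-types}\label{Ktypes}

In this section $G$ is connected and linear, $(\fg,\fh)$ is one of the pairs
\eqref{four}, and $\ft$ is a compact Cartan subspace. The restricted root data
are as follows, with multiplicities listed by increasing root length.
\[
\begin{array}{c|cccc}
\fh&\so_{10}\oplus\bC&\ff_4&\fe_6\oplus\bC&\fe_7\oplus\Sl_2\\ \hline
\Sigma&BC_2&A_2&C_3&F_4\\
m_\alpha&8,\,6,\,1&8&8,\,1&8,\,1\\
{}[\fl,\fl]&\Sl_4=\so_6&\so_8&\so_8&\so_8
\end{array}
\]
In the first column, the root spaces of dimensions $8$ and $6$ are
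$\bC^4\oplus(\bC^4)^*$ and $\wedge^2\bC^4$. In the other columns, the root
spaces of dimension $8$ are the vector and half-spin representations of $\so_8$,
and all three occur. Their weights pair with $\rho_\fl$ to
$0,0,\pm1,\pm2,\pm3$.

In type $F_4$ we use an orthonormal basis $e_0,\dots,e_3$ in which the simple
roots are
\[
\alpha_1=e_1-e_2,\quad\alpha_2=e_2-e_3,\quad\alpha_3=e_3,\quad
\alpha_4=\tfrac12(e_0-e_1-e_2-e_3).
\]
We regard $C_3$ as the subsystem spanned by $\alpha_2,\alpha_3,\alpha_4$.
Statements about $\alpha_1$ are to be omitted in type $C_3$.

\begin{lem}\label{signs}
One of the following holds.
\begin{enumerate}
\item $\fl\subset\fk$, and $\theta$ acts on each $\fg_\alpha$ by a sign
$\eps(\alpha)$.
\item $m_\alpha^+\leq4$ for all $\alpha\in\Sigma$.
\end{enumerate}
\end{lem}
\begin{proof}
The form $(Y,Z)=\ip{Y}{\sigma Z}$ on $\fg_\alpha$ is symmetric and
nondegenerate. It is invariant under $\theta$ and under $[\fl,\fl]\subset\fh$.

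Suppose that $\theta$ is trivial on $[\fl,\fl]$. By Schur's lemma it is a sign
on each irreducible summand of $\fg_\alpha$. The two signs on
$\bC^4\oplus(\bC^4)^*$ agree, because the form pairs the two summands. We have
$\eps(-\alpha)=\eps(\alpha)$, and $\fl$ is spanned by the
$[\fg_\alpha,\fg_{-\alpha}]$. So (1) holds.

Suppose that $\theta$ is not trivial on $[\fl,\fl]$. Whenever
$[\fl,\fl]=\so(\fg_\alpha)$, its fixed subalgebra is
$\so(m_\alpha^+)\oplus\so(m_\alpha^-)$. For $\so_8$, it follows that the
unordered pair $\{m^+_\alpha,m_\alpha^-\}$ is the same for all roots of
multiplicity $8$. For $r=1,2,3$, the subalgebra $\so_r\oplus\so_{8-r}$ has no
invariant subspace of dimension $r$ in a half-spin representation. So the pair
is $\{4,4\}$.

For $\so_6$, let $\alpha$ and $\beta$ have multiplicities $6$ and $8$. If the
pair for $\alpha$ is $\{3,3\}$, then $\theta$ exchanges the two summands of
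$\fg_\beta$. If it is $\{4,2\}$, then $\theta$ has two eigenspaces of dimension
$2$ on each summand. In both cases $m_\beta^+=4$. If the pair were $\{5,1\}$,
then $\theta$ would exchange the summands, and $(Y,\theta Z)$ would be a
nondegenerate symmetric $\fsp_4$-invariant form on $\bC^4$. There is no such
form.
\end{proof}

In case (1) we call $\alpha$ \emph{compact} if $\eps(\alpha)=1$, and
\emph{noncompact} otherwise. A root of the form $2\alpha$ is compact, since
$\fg_{2\alpha}=[\fg_\alpha,\fg_\alpha]$.

Suppose moreover that $\Sigma$ is of type $C_3$ or $F_4$. Then $\ft$ is the
center of $\fl$, so $\theta\in\exp(\ad\ft)$ and $\eps$ is multiplicative. As $G$
is linear and $\fk$ contains a Cartan subalgebra of $\fg$, the weight
$\mu_\lambda$ is integral for $\fg$ for every parameter $\lambda$. So are
$\rho_\fl$ and
$\lambda+\rho_\fl=\mu_\lambda-2\rho_n+(\rho+\rho_\fl)$. In particular,
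\begin{equation}\label{integral}
\ip\lambda\alpha\in\bZ\quad\text{for all }\alpha\in\Sigma .
\end{equation}

\begin{defe}
A parameter $\lambda$ is special if $\fl\subset\fk$, the system $\Sigma$ is of
type $C_3$ or $F_4$, the simple roots $\alpha_2$ and $\alpha_3$ are noncompact,
and $\ip\lambda{\alpha_2}=\ip\lambda{\alpha_3}=1$.
\end{defe}

\begin{lem}\label{dominance}
Let $\lambda$ be a parameter and let $\alpha$ be a simple root of $\Sigma_K^+$.
\begin{enumerate}
\item If $\fl\not\subset\fk$, then $\ip{\mu_\lambda}\alpha\geq0$.
\item Suppose that $\fl\subset\fk$ and that $\alpha$ is not simple in
$\Sigma^+$. Then $\ip{\mu_\lambda}\alpha>0$, unless $\Sigma$ is of type $C_3$ or
$F_4$ and $\alpha=\alpha_2+\alpha_3$. In that case $\ip{\mu_\lambda}\alpha=-1$
if $\lambda$ is special, and $\ip{\mu_\lambda}\alpha\geq0$ otherwise.
\end{enumerate}
\end{lem}
\begin{proof}
As $\alpha$ is simple in $\Sigma^+_K$, we have
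$n_\alpha(2\rho_c)=m^+_\alpha+2m^+_{2\alpha}$. Since
$\mu_\lambda=\lambda+\rho-2\rho_c$, we get
\begin{equation}\label{shift}
n_\alpha(\mu_\lambda)=n_\alpha(\lambda)+s_\alpha,\qquad
s_\alpha=n_\alpha(\rho)-m^+_\alpha-2m^+_{2\alpha}.
\end{equation}
For an indivisible root $\beta\in\Sigma^+$ put $c_\beta=m_\beta+2m_{2\beta}$.
If $\beta^\vee=\sum k_i\beta_i^\vee$ with $\beta_i$ simple in $\Sigma^+$, then
$n_\beta(2\rho)=\sum k_ic_{\beta_i}$. In particular
$n_\beta(\rho)\geq c_\beta/2$.

If $m_\alpha=1$, this gives $s_\alpha\geq-\frac12$, and $s_\alpha\geq0$ when
$\alpha$ is not simple in $\Sigma^+$. If $m_\alpha>1$ and $m_\alpha^+\leq4$,
then $s_\alpha$ is at least $3-4$, $4-4$ or $5-6$, according as $c_\alpha$ is
$6$, $8$ or $10$. So in the situation of (1), the integer
$n_\alpha(\mu_\lambda)$ is greater than $-1$. This proves (1).

For (2) we may assume $m_\alpha>1$, so that $s_\alpha=n_\alpha(\rho)-c_\alpha$.
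In type $A_2$ we find $s_\alpha=8-8$. In type $BC_2$ we find $s_\alpha=11-10$ or
$8-6$. In types $C_3$ and $F_4$, the root $\alpha$ has length $1$, and $\rho$
takes the values $1,1,4,4$ on $\alpha_1,\dots,\alpha_4$. Hence $s_\alpha\geq0$,
unless $\alpha$ is $\alpha_1+\alpha_2+\alpha_3$ or $\alpha_2+\alpha_3$. For the
first root, \eqref{integral} gives
$\ip{\mu_\lambda}\alpha=\ip\lambda\alpha-2\geq1$. For the second, $\alpha_2$ and
$\alpha_3$ are noncompact, because $\alpha$ is compact and simple in
$\Sigma_K^+$. We have $\ip{\mu_\lambda}\alpha=\ip\lambda\alpha-3$, and the claim
follows from \eqref{integral}.
\end{proof}

We need two vanishing statements. Conditions of this kind go back to Matsuki
\cite{M}; we give direct proofs.

\begin{lem}\label{vanishing}
Assume $\fl\subset\fk$. Then $A(\lambda)=0$ in each of the following cases:
\begin{enumerate}
\item $\ip{\mu_\lambda}\alpha<0$ for some compact simple root $\alpha$ of
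$\Sigma^+$,
\item $\Sigma$ is of type $F_4$, $\lambda$ is special, $\alpha_1$ is compact,
and $\ip\lambda{\alpha_1}=1$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $\fl_\alpha\subset\fk$ be the Levi subalgebra generated by $\fl$ and
$\fg_{\pm\alpha}$. Consider the line bundle of weight $\mu_\lambda$ on the
partial flag variety of $\fl_\alpha$ of type $\fl$. By \eqref{shift} we have
$n_\alpha(\mu_\lambda)+c_\alpha>0$, so it is the canonical bundle twisted by an
ample bundle. It has no higher cohomology by Kodaira's theorem, and it has no
sections by hypothesis. By the Borel--Weil--Bott theorem, $\mu_\lambda+\rho_\fk$
is fixed by the reflection in some root of $\fl_\alpha$. Since $\fu\cap\fp$ is
an $\fl_\alpha$-module, each term of \eqref{Blattner} vanishes.

(2) Write the roots of $\fg$ in $\fg_{e_i}$ as $e_i\pm f_a$ with $1\le a\le4$,
so that $\rho_\fl=3f_1+2f_2+f_3$. The roots $e_1,e_2$ are compact and $e_3$ is
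noncompact. Hence $\fk$ contains a subalgebra $\so_{12}$ with coordinates
$(e_1,e_2,f_1,\dots,f_4)$. Let $W'$ be its Weyl group. In these coordinates
$\rho_\fk$ is $(5,4,3,2,1,0)$, and $\mu_\lambda$ is $(-1,-1,0,0,0,0)$ by
\eqref{shift}. So $\mu_\lambda+\rho_\fk$ is $(4,3,3,2,1,0)$.

The weights of $\fu\cap\fp$ which involve $e_0$ form a $W'$-stable set. The
other weights are obtained from the $W'$-stable set
$\{e_3\pm e_1,\,e_3\pm e_2,\,e_3\pm f_a\}$ by replacing $e_3-e_i$ with $e_i-e_3$
for $i=1,2$. Let $x_i$ be the formal exponential of $e_i$. Then
\[
\sum_nz^n\ch\on{Sym}^n(\fu\cap\fp)=R(z)\cdot
\Big(1-z\frac{x_3}{x_1}\Big)\Big(1-z\frac{x_3}{x_2}\Big)
\sum_{m\geq0}z^mx_3^{-m}h_m(x_1,x_2),
\]
where $R(z)$ is $W'$-invariant and $h_m$ is the complete symmetric polynomial.
The polynomials $x_1^4x_2^3h_m$ and $x_1^{4+m}x_2^3$ have the same alternation
under $x_1\leftrightarrow x_2$. So in \eqref{Blattner} we may replace $h_m$ by
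$x_1^m$. Each monomial multiplying $R(z)$ then has $e_2$-coordinate $3$ or $2$,
and $f$-coordinates $(3,2,1,0)$. It is fixed by a reflection in $W'$, so
\eqref{Blattner} vanishes.
\end{proof}

Lemma \ref{dominance} and Lemma \ref{vanishing} lead to:

\begin{thm}\label{small}
Let $\lambda$ be a parameter.
\begin{enumerate}
\item If $\lambda$ is not special and $A(\lambda)\neq0$, then $\mu_\lambda$ is a
$K$-type of $A(\lambda)$.
\item If $\lambda$ is special, then $A(\lambda)\neq0$ if and only if
\begin{equation}\label{nonzero}
\ip\lambda{\alpha_1}\geq2\ \text{ when $\alpha_1$ is compact,}\qquad
\ip\lambda{\alpha_4}\geq4\ \text{ when $\alpha_4$ is compact.}
\end{equation}
In that case $\mu_\lambda+\alpha_2$ is a $K$-type of $A(\lambda)$.
\end{enumerate}
\end{thm}
\begin{proof}
Observe that, for $\delta$ dominant and $w\neq1$ in $W_\fk$, the weight
$\delta+\rho_\fk-w(\delta+\rho_\fk)$ is a nonempty sum of positive roots of
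$\fk$.

(1) By Lemma \ref{dominance} and Lemma \ref{vanishing}(1), the weight
$\mu_\lambda$ is dominant. For $\delta=\mu_\lambda$ only $w=1$ contributes in
(iii), and the multiplicity is $1$.

(2) If $\alpha_4$ is compact, then
$\ip{\mu_\lambda}{\alpha_4}=\ip\lambda{\alpha_4}-4$. So \eqref{nonzero} is
necessary, by Lemma \ref{vanishing}.

Assume \eqref{nonzero} and set $\delta=\mu_\lambda+\alpha_2$. We check that
$\ip\delta\alpha\geq0$ for each simple root $\alpha$ of $\Sigma_K^+$. For
$\alpha=\alpha_2+\alpha_3$ we get $-1+1=0$. For $\alpha=\alpha_4$ we get
$\ip\lambda{\alpha_4}-4$, and for $\alpha=\alpha_1$ we get
$\ip\lambda{\alpha_1}-2$. For any other $\alpha$ we have
$\ip{\mu_\lambda}\alpha\geq1$ by Lemma \ref{dominance}, while
$\ip{\alpha_2}\alpha\geq-1$. So $\delta$ is dominant.

Since $m_{\alpha_2}=1$, the weight $\alpha_2$ is a noncompact simple root of
$\fg$. It cannot be written as a sum of positive roots of $\fg$ one of which is
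compact. So again only $w=1$ contributes in (iii), and $\delta$ has multiplicity
$\mathcal P(\alpha_2)=1$.
\end{proof}

\section{Isolated points}\label{isolated}

\begin{thm}\label{regular}
In the setting of Section \ref{Ktypes}, let $\lambda$ be a parameter with
$A(\lambda)\neq0$. Then every $\lambda'$ compatible with $A(\lambda)$ is regular.
\end{thm}
\begin{proof}
By (a) we have $|\lambda'|=|\lambda|$. Set $\kappa=\lambda+\alpha_2$ if
$\lambda$ is special, and $\kappa=\lambda$ otherwise. By Theorem \ref{small},
$\delta=\kappa+\rho_n-\rho_c$ is a $K$-type of $A(\lambda)$. Replace $\lambda'$
by the element which (b) provides for $\delta$. Conjugating by the normalizer of
$\ft$ in $K$, we may assume that it is $\Sigma_K^+$-dominant. Its largest
eigenvalue on $\delta$ is then $\ip\delta{\lambda'}$. So (b) and \eqref{D} give
$\ip\kappa{\lambda'}\geq|\lambda'|^2$, that is,
\begin{equation}\label{close}
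|\lambda'-\kappa|^2\leq|\kappa|^2-|\lambda|^2 .
\end{equation}
If $\lambda$ is not special, then $\lambda'=\lambda$ and we are done.

Assume that $\lambda$ is special. The right side of \eqref{close} is then $4$.
The weight $\lambda+\rho_\fl$ is integral and is conjugate to
$\lambda'+\rho_\fl$ under the Weyl group of $\fg$. Hence $\lambda'-\kappa$ lies
in the intersection of $\ft$ with the root lattice of $\fg$. This intersection
is the orthogonal complement of the root lattice of $\so_8$. It is a root
lattice of type $A_1^3$ for $\fe_7$ and of type $D_4$ for $\fe_8$. Its nonzero
vectors of square length at most $4$ are the long roots of $\Sigma$ and the
doubles of the short roots. Since $|\lambda'|^2=|\kappa|^2-4$, we conclude that
\[
\lambda'=\kappa-\beta\ \text{ with $\beta$ long and }\ip\kappa\beta=3,
\quad\text{or}\quad
\lambda'=\kappa-2\beta\ \text{ with $\beta$ short and }\ip\kappa\beta=2 .
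\]

Put $x=\ip\lambda{\alpha_1}\geq1$ and $y=\ip\lambda{\alpha_4}\geq1$. The values
of $\kappa$ on the simple roots are $(x-1,3,0,y)$, so $\kappa$ is dominant and
$\beta$ is positive. The values of $\kappa$ on the positive roots are
\[
\begin{array}{c|cccc}
\text{long}&e_2\pm e_3&e_1\pm e_3&e_1-e_2&\text{others}\\ \hline
&3&x+2&x-1&\geq5
\end{array}
\qquad
\begin{array}{c|ccc}
\text{short}&e_3&\alpha_4,\ \alpha_3+\alpha_4&\text{others}\\ \hline
&0&y&\geq3
\end{array}
\]
where the roots $e_1\pm e_3$ and $e_1-e_2$ occur only in type $F_4$. This leaves
three cases.

\emph{Case 1: $\beta=e_2\pm e_3$, or $\beta=e_1\pm e_3$ and $x=1$.} Then $\beta$
is conjugate to $\alpha_2$ under the stabilizer of $\kappa$ in $W$. So
$\lambda'\in W(\kappa-\alpha_2)=W\lambda$ is regular.

\emph{Case 2: $\beta=e_1-e_2$ and $x=4$.} With $c=2y+9$, we have
$\lambda=(c,6,2,1)$ and $\lambda'=(c,5,4,0)$ in the basis $e_0,\dots,e_3$. For a
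dominant $v\in\ft$, the largest value of a root of $\fg$ on $v+\rho_\fl$ is the
maximum of $\ip v{e_0+e_1}$, $\ip v{e_0}+3$ and $5$. It equals $c+6$ for
$\lambda$ and $c+5$ for $\lambda'$. This contradicts (a).

\emph{Case 3: $\beta=\alpha_4$ or $\alpha_3+\alpha_4$, and $y=2$.} The
reflection in $\alpha_3$ fixes $\kappa$ and exchanges these two roots. As we
shall only use (c), we may assume $\lambda'=\kappa-2\alpha_4$. Its values on the
simple roots are $(x-1,3,1,0)$, so it is dominant.

Set $\eta=2e_0$ in type $F_4$ and $\eta=e_0-e_1$ in type $C_3$. Then $\eta$ lies
in the root lattice of $\fg$, and $n_\alpha(\eta)\in\bZ$ for all
$\alpha\in\Sigma$. It pairs to $1$ with $\alpha_4$ and to $0$ with the other
simple roots. Thus $\lambda-\eta$ is a special parameter in the chamber of
$\lambda$. Since $A(\lambda)\neq0$ and $y=2$, the root $\alpha_4$ is noncompact
by \eqref{nonzero}. So $\lambda-\eta$ also satisfies \eqref{nonzero}, and
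$A(\lambda-\eta)\neq0$.

Let $F$ be the irreducible representation of $\Int(\fg)$ with highest weight
$\eta$. Its lowest weight is $-\eta$. We claim that $A(\lambda)\otimes F$ has a
composition factor with infinitesimal character $\gamma=\lambda-\eta+\rho_\fl$.
Let $\omega$ be the highest weight of an $\fl$-constituent $E$ of $F$. As
$\lambda-\eta$ is dominant, we have $\ip{\lambda-\eta}{\omega_\ft+\eta}\geq0$.
So \eqref{norm} gives
\[
|\lambda+\rho_\fl+\omega|^2\geq|\gamma|^2+|\omega_\ft+\eta|^2 .
\]
Therefore $E$ can contribute the infinitesimal character $\gamma$ in (iv) only
if $\omega_\ft=-\eta$. Since $|\omega|\leq|\eta|$, this means that $E$ is the
lowest weight line. Its contribution is $[A(\lambda-\eta)]\neq0$, which proves
the claim.

By (c), there is a weight $\omega$ of $\ft$ in $F$ with
$|\lambda-\eta|^2\geq|\lambda'+\omega|^2$. We have
$\ip\lambda\eta=\ip{\lambda'}\eta+2$ and $|\eta|^2\leq4$. Hence
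\[
-2\ip{\lambda'}\eta\ \geq\ |\lambda-\eta|^2-|\lambda|^2\ \geq\
2\ip{\lambda'}\omega+|\omega|^2 .
\]
As $\lambda'$ is dominant, $\ip{\lambda'}\omega\geq-\ip{\lambda'}\eta$. It
follows that $\omega=0$, and then that $\ip{\lambda'}\eta\leq0$. This is
impossible, since $\lambda'$ and $\eta$ are nonzero dominant weights of an
irreducible root system.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Lemma \ref{reduction} and Theorem \ref{regular} give $(1)\Rightarrow(3)$.

Assume (3), and suppose that $\pi$ is not isolated. The constituents of the
representations \eqref{series} are dense in $\supp(X)$, and $\widehat G$ is
second countable with closed points. So $\pi$ is a limit of constituents
$\pi_j\neq\pi$. Let $(P,\xi,\nu)$ be given by Lemma \ref{limit}. By (3) we have
$\fa_\fq=0$. Then $P=G$ and $\pi_{P,\xi,0}$ is irreducible, so $\pi_j=\pi$ along
a subsequence. This contradiction proves (2).

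Finally, an isolated point of the support of a measure is an atom, and the atoms
of the Plancherel measure are the discrete series. So $(2)\Rightarrow(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Cstar}]
The spectrum of $C^*_X(G)$ is $\supp(X)$. The set of discrete series is open and
discrete by Theorem \ref{main}, and it is closed by Lemma \ref{limit}. Hence
$C_X^*(G)$ is the direct sum of the ideals attached to this set and to its
complement. The first ideal is liminal with discrete spectrum, so it is a direct
sum of algebras of compact operators. The spectrum of the second has no isolated
point, by Theorem \ref{main}.
\end{proof}

\section{Generalizations}\label{general}

When there is no exceptional factor, one can also compare two continuous series.
Hypothesis (L) is not needed here. For $d\geq0$, let $\supp_d(X)$ be the set of
constituents of the $\pi_{P,\xi,\nu}$ with $\dim\fa_\fq=d$.

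\begin{thm}\label{disjoint}
Assume that $(\fg,\fh)$ has no exceptional factor. Then the sets $\supp_d(X)$
are disjoint, and they are open and closed in $\supp(X)$. Accordingly,
$C_X^*(G)$ is a direct sum of ideals with spectra $\supp_d(X)$.
\end{thm}
\begin{proof}
By Lemma \ref{limit} these finitely many sets are closed, so they cover
$\supp(X)$. It remains to prove that they are disjoint.

Suppose that two representations \eqref{series} have a common constituent. Let
$\fb_i$ be their Cartan subspaces, and let $\Lambda_i=\lambda_i+\nu_i\in\fb_i$
be their relative parameters, for $i=1,2$. By Lemma \ref{Helgason}, some
$h\in H_\bC$ carries $(\fb_1,\Lambda_1)$ to $(\fb_2,\Lambda_2)$. Consider the
involutions $\theta_1=\theta$ and $\theta_2=h^{-1}\theta h$ of $\fb_1$. We must
show that their $(-1)$-eigenspaces have the same dimension.

Both involutions send $\Lambda_1$ to $\lambda_1-\nu_1$. Their product is induced
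by $(\theta h^{-1}\theta)h\in H_\bC$, so it lies in $W$. Therefore it lies in
the stabilizer $W_0$ of $\Lambda_1$. This stabilizer is the Weyl group of the
system $\Sigma_0$ of roots vanishing on $\lambda_1$ and $\nu_1$.

By the regularity in Theorem \ref{OM}, no root in $\Sigma_0$ vanishes on the
$(-1)$-eigenspace of $\theta_i$. A generic real vector of that eigenspace
defines a positive system of $\Sigma_0$ which $\theta_i$ sends to its negative.
Modifying $h$ by an element of $W_0$, we may assume that the two positive
systems agree. Then $\theta_1\theta_2\in W_0$ preserves a positive system, so
$\theta_1=\theta_2$.
\end{proof}

\begin{rem}
For spaces with exceptional factors, Theorem \ref{main} separates $\supp_0(X)$
from the other $\supp_d(X)$. We do not know whether the sets $\supp_d(X)$ with
$d\geq1$ are always disjoint from one another.
\end{rem}

\section{$E_7$ Example}\label{example}

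We illustrate Case 3 in the proof of Theorem \ref{regular} for the pair
$(\fe_{7(-25)},\fe_{6(-26)}\oplus\bR)$. Here $\Sigma$ is of type $C_3$, the
system $\Sigma_K$ is of type $A_2$, and $\fl\subset\fk$. We use coordinates
$a=(a_1,a_2,a_3)$ on $\ft$ in which the roots take the values $\pm a_i\pm a_j$
and $\pm2a_i$. Thus $|a|^2=2\sum a_i^2$, and the simple roots
$\alpha_4,\alpha_3,\alpha_2$ take the values $a_1-a_2$, $a_2-a_3$, $2a_3$. We
choose the chamber in which all three are noncompact, and we set
\[
\lambda=\tfrac12(7,3,1),\qquad\lambda'=\tfrac12(5,5,3).
\]
Then $\lambda$ is regular and $\lambda'$ is singular.

\subsection{Infinitesimal characters}
The eigenvalues of $a+\rho_\fl$ on the $56$-dimensional representation are the
numbers $\pm a_1\pm a_2\pm a_3$ and $\pm a_i+r$, with
$r=0,0,\pm1,\pm2,\pm3$. For both $a=\lambda$ and $a=\lambda'$, the eigenvalues
$\pm\frac12,\pm\frac32,\dots,\pm\frac{13}2$ occur with multiplicities
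\[
6,\ 7,\ 5,\ 4,\ 3,\ 2,\ 1 .
\]
The power sums of these eigenvalues generate the invariant polynomials of
$\fe_7$. Hence $\chi_\lambda=\chi_{\lambda'}$, and test (a) does not exclude
$\lambda'$.

\subsection{$K$-types}
We have $\rho=\frac12(17,9,1)$ and $2\rho_c=(8,8,0)$, so
$\mu_\lambda=(4,-2,1)$. This weight is not dominant, since it takes the value
$-1$ on the compact root $\alpha_2+\alpha_3$. The parameter $\lambda$ is
special. By Theorem \ref{small}, $A(\lambda)$ is nonzero and contains the
$K$-type $\mu_\lambda+\alpha_2=(4,-2,2)$. For $\kappa=\frac12(7,3,3)$ we find
\[
\ip\kappa{\lambda'}=\tfrac{59}2=|\lambda'|^2 .
\]
So this $K$-type passes test (b), with equality.

\subsection{Tensor products}
Here $\eta=(1,0,0)$ and $F$ is the adjoint representation. The composition
factors of $A(\lambda-\eta)\neq0$ occur in $A(\lambda)\otimes F$, and
$|\lambda-\eta|^2=\frac{35}2$. On the other hand,
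$|\lambda'+\omega|^2\geq\frac{41}2$ for every weight $\omega$ of $\ft$ in $F$.
Thus test (c) excludes $\lambda'$.

\begin{thebibliography}{AHNS}

\bibitem[AHNS]{AHNS} A. Afgoustidis, P. Hochs, S. Nishikawa and Y. Song,
\emph{Well-tempered symmetric spaces}, arXiv:2609.32916 (2026).

\bibitem[BS1]{BS1} E. P. van den Ban and H. Schlichtkrull,
\emph{The Plancherel decomposition for a reductive symmetric space. I.
Spherical functions}, Invent. Math. \textbf{161} (2005), 453--566.

\bibitem[BS2]{BS2} E. P. van den Ban and H. Schlichtkrull,
\emph{The Plancherel decomposition for a reductive symmetric space. II.
Representation theory}, Invent. Math. \textbf{161} (2005), 567--628.

\bibitem[BD]{BD} P. Bernat and J. Dixmier,
\emph{Sur le dual d'un groupe de Lie}, C. R. Acad. Sci. Paris \textbf{250}
(1960), 1778--1779.

\bibitem[B]{B} F. Bien,
\emph{$\mathcal D$-modules and spherical representations}, Mathematical Notes
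\textbf{39}, Princeton University Press, 1990.

\bibitem[D]{D} P. Delorme,
\emph{Formule de Plancherel pour les espaces sym\'etriques r\'eductifs}, Ann. of
Math. \textbf{147} (1998), 417--452.

\bibitem[F]{F} M. Flensted-Jensen,
\emph{Discrete series for semisimple symmetric spaces}, Ann. of Math.
\textbf{111} (1980), 253--311.

\bibitem[H]{H} S. Helgason,
\emph{Some results on invariant differential operators on symmetric spaces},
Amer. J. Math. \textbf{114} (1992), 789--811.

\bibitem[KV]{KV} A. W. Knapp and D. A. Vogan,
\emph{Cohomological induction and unitary representations}, Princeton University
Press, 1995.

\bibitem[M]{M} T. Matsuki,
\emph{A description of discrete series for semisimple symmetric spaces II}, Adv.
Stud. Pure Math. \textbf{14} (1988), 531--540.

\bibitem[OM]{OM} T. Oshima and T. Matsuki,
\emph{A description of discrete series for semisimple symmetric spaces}, Adv.
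Stud. Pure Math. \textbf{4} (1984), 331--390.

\bibitem[V1]{V1} D. A. Vogan,
\emph{Representations of real reductive Lie groups}, Progress in Mathematics
\textbf{15}, Birkh\"auser, 1981.

\bibitem[V2]{V2} D. A. Vogan,
\emph{Unitarizability of certain series of representations}, Ann. of Math.
\textbf{120} (1984), 141--187.

\bibitem[V3]{V3} D. A. Vogan,
\emph{Irreducibility of discrete series representations for semisimple symmetric
spaces}, Adv. Stud. Pure Math. \textbf{14} (1988), 191--221.

\end{thebibliography}
\end{document}
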